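\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The runaway threshold for the linear Boltzmann equation\\ with an electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider charged particles that are accelerated by a constant or time-periodic field and collide with a gas at equilibrium, with or without angular cutoff and for any mass ratio.
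We determine the critical field that separates relaxation to a steady regime from runaway.
It is the geometric mean of the rates at which a fast particle loses momentum and speed.
For inverse square potentials and the other kernels with the same scaling, we also treat the critical field itself, and we prove that the steady state has an exact power tail.
Its exponent solves a principal eigenvalue problem on the sphere.
\end{abstract}

{\footnotesize\noindent{\bf MSC2020:} 35B10, 35B40, 35Q20, 47B65, 82C40}

\section{Introduction}

We study the linear Boltzmann equation
\begin{equation}\label{eq:main}
\partial_tf+E(t)\cdot\nabla_vf=Qf,\qquad t\geq0,\ v\in\R^3.
\end{equation}
It governs the velocity distribution of a dilute swarm of ions or electrons of mass $m$, which receive the acceleration $E(t)$ and collide with molecules of mass $m_*$.
The velocities of the molecules follow the Maxwellian law $M(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$.
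With $\alpha=m_*/(m+m_*)\in(0,1)$, the collision operator is defined through its adjoint
\[Q^*\varphi(v)=\int_{\R^3}M(w)\int_{\Sp}B(r,\theta)\big(\varphi(v+z)-\varphi(v)\big)\,d\sigma\,dw,\]
where
\[g=v-w,\qquad r=|g|,\qquad \hat g=g/r,\qquad\cos\theta=\hat g\cdot\sigma,\qquad z=\alpha(r\sigma-g).\]
The kernel $B\geq0$ may be singular at $\theta=0$, and integrals in $\sigma$ are always computed by integrating over the azimuth first.
By a solution of~\eqref{eq:main} we mean a narrowly continuous family $(f_t)_{t\geq0}$ of probability measures that satisfies the equation against test functions in $C^2_c(\R^3)$.

\bigskip

A basic question of swarm theory is whether the collisions can balance the field.
If they can, the swarm reaches a steady state, and the transport coefficients are defined from this state.
If they cannot, the swarm \emph{runs away}, in the sense that
\begin{equation}\label{eq:runaway}
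\lim_{t\to\infty}f_t(\{|v|\leq R\})=0\qquad\text{for all }R>0.
\end{equation}
We refer to~\cite{Wannier,LGM} for the physical background.

Cavalleri and Paveri-Fontana~\cite{CPF} found in 1972 a necessary condition for a steady state to exist: the collision frequency must not be integrable at large speeds.
Necessary conditions and, separately, sufficient conditions were then obtained by Frosali, van der Mee and Paveri-Fontana~\cite{FMP} for a one-dimensional model, and by Poupaud~\cite{Poupaud} for semiconductor models.
The runaway regime of the one-dimensional model is described by scattering theory in~\cite{FM}.
More recently, Barbier and Trizac~\cite{BT} studied, analytically and numerically, the one-dimensional steady states for collision rates $r^\gamma$ with $\gamma>-1$.
Dolmaire, Miele and Nota~\cite{DMN} proved existence and stability of the steady state for inelastic Maxwell molecules among fixed scatterers.
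For the Landau--Coulomb equation, runaway is proved in~\cite{HHJW} for strong fields and data close to a Maxwellian.
We know of no criterion for~\eqref{eq:main} that is both necessary and sufficient.
Moreover, conditions on the collision frequency give no information for long-range forces, since this frequency is then infinite.
Our purpose is to find the exact threshold.

\bigskip

A collision with a molecule at rest multiplies the speed by
\[\ell=\ell(\theta)=\big(1-2\alpha(1-\alpha)(1-\cos\theta)\big)^{1/2}.\]
In a gas at rest, a particle of speed $r$ therefore loses momentum (per unit mass) and speed at the respective rates
\begin{equation}\label{eq:FG}
F(r)=\alpha r\int_{\Sp}B(r,\theta)(1-\cos\theta)\,d\sigma\qquad\text{and}\qquad G(r)=r\int_{\Sp}B(r,\theta)(1-\ell)\,d\sigma.
\end{equation}
We have $(1-\alpha)F\leq G\leq F$, because $\frac12(1-\ell^2)\leq1-\ell\leq\alpha(1-\cos\theta)$.
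Our assumptions are as follows.
\begin{itemize}[itemindent=4mm,parsep=1mm]
\item[{\bf(H$E$)}] $E:\R\to\R^3$ is continuous and $T$-periodic, and its mean $\bar E=\frac1T\int_0^TE(t)\,dt$ is not zero.
\item[{\bf(H$B$)}] $B$ is measurable and bounded below by a positive constant on some nonempty open set. In addition, either
\begin{equation}\label{as:a}
r\int_{\Sp}\theta B(r,\theta)\,d\sigma\leq C(r^{-2}+r^2)\quad\text{for all }r,\qquad B(r,\theta)\leq Cr\quad\text{for $r$ large and }\theta\geq\tfrac{3\pi}4,
\end{equation}
or there are $\gamma\in(-3,1]$, $\nu\in(0,2)$ and $c,\theta_0>0$ such that
\begin{equation}\label{as:b}
c\,r^\gamma\theta^{-2-\nu}\1_{\theta\leq\theta_0}\leq B(r,\theta)\leq Cr^\gamma\theta^{-2-\nu}.
\end{equation}
\item[{\bf(H$\infty$)}] $F(r)$ and $G(r)$ have limits $F_\infty$ and $G_\infty$ in $[0,+\infty]$ as $r\to\infty$.
\end{itemize}
They hold for hard spheres and for the usual cutoff hard and soft potentials.
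They also hold for the repulsive potentials $|x|^{-k}$ with $k>1$, without cutoff, for which $B=r^\gamma b(\theta)$ satisfies~\eqref{as:b} with $\gamma=1-4/k$ and $\nu=2/k$, see~\cite{Villani}.
For kernels that scale like $1/r$ we will use the following more precise condition, which implies {\bf(H$\infty$)}.
\begin{itemize}[itemindent=7mm]
\item[{\bf(H$B+$)}] $B$ satisfies {\bf(H$B$)}, and there are $\delta>0$ and $b\geq0$ with $0<\int_{\Sp}\theta^2b(\theta)\,d\sigma<\infty$ such that
\[|rB(r,\theta)-b(\theta)|\leq Cr^{-\delta}b(\theta)\qquad\text{for $r$ large and all }\theta.\]
\end{itemize}

\begin{thm}\label{thm:main}
Assume {\bf(H$E$)}-{\bf(H$B$)}-{\bf(H$\infty$)} and set
\[E_c=\sqrt{F_\infty G_\infty}\in[0,+\infty].\]
\begin{enumerate}[label=\roman*)]
\item If $|\bar E|<E_c$, then~\eqref{eq:main} has exactly one $T$-periodic solution $(f^*_t)$, and $\|f_t-f_t^*\|_{TV}\to0$ as $t\to\infty$ for every solution $(f_t)$.
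The solution $f^*$ is stationary if $E$ is constant. It has a density if the collision frequency $v\mapsto\iint MB\,d\sigma dw$ is locally bounded.
\item If $|\bar E|>E_c$, then every solution satisfies~\eqref{eq:runaway}. If $f_0$ has a finite first moment, then
\begin{equation}\label{eq:law}
\lim_{t\to\infty}\frac1t\int_{\R^3}\big(F_\infty|v|+\bar E\cdot v\big)\,df_t=|\bar E|^2-E_c^2 .
\end{equation}
If $E_c=0$ and $f_0$ has a finite second moment, then $\int|v/t-\bar E|^2df_t\to0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:tail}
Assume {\bf(H$E$)}-{\bf(H$B+$)}, so that $0<E_c<\infty$.
\begin{enumerate}[label=\roman*)]
\item The conclusions of Theorem~\ref{thm:main}~ii) also hold when $|\bar E|=E_c$.
\item If $|\bar E|<E_c$, there are $\kappa\in(1,\infty)$ and $c_*>0$ such that
\[\frac1T\int_0^Tf_t^*(\{|v|>R\})\,dt\sim c_*R^{1-\kappa}\qquad\text{as }R\to\infty.\]
The exponent $\kappa$ depends only on $\alpha$, $b$ and $|\bar E|$, and is characterized in Theorem~\ref{thm:sphere}.
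For each integer $n\geq2$, the time average of $f^*$ has a finite moment of order $n-1$ if and only if $|\bar E|<E_n$, where $E_n$ is given explicitly by~\eqref{eq:En}.
\end{enumerate}
\end{thm}

For a constant field and a homogeneous kernel, $F$ and $G$ are multiples of $r^{\gamma+1}$, and the two theorems give a complete classification.

\begin{cor}\label{cor:main}
Let $E\neq0$ be constant and let $B=r^\gamma b(\theta)$ satisfy {\bf(H$B$)}.
Then~\eqref{eq:main} has a steady state if and only if either $\gamma>-1$, or $\gamma=-1$ and
\[|E|^2<\alpha\int_{\Sp}b(\theta)(1-\cos\theta)\,d\sigma\ \int_{\Sp}b(\theta)(1-\ell(\theta))\,d\sigma.\]
When it exists, the steady state attracts every solution in total variation. Otherwise every solution runs away.
\end{cor}

Among the potentials $|x|^{-k}$, the transition thus takes place at $k=2$.
As an example with cutoff, take equal masses and $B=1/(4\pi r)$.
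The condition of~\cite{CPF} then holds for every field, and the friction force is $F=1/2$.
A steady state exists if and only if $|E|^2<1/6$, and it has a finite first moment if and only if $|E|^2<27/320$.
For light particles, $E_c$ is close to $F_\infty\sqrt{m/m_*}$.
This is the field at which the steady profile of the formal two-term approximation (on which see~\cite{LR}) ceases to be integrable.
We do not treat the case $|\bar E|=E_c$ without {\bf(H$B+$)}, nor the regularity of $f^*$ without cutoff.

\medskip

When $B$ scales like $1/r$, the dual of~\eqref{eq:main} acts at large speeds on functions that are homogeneous of degree~$p$, through a nonlocal operator with drift $A_p$ on the sphere.
The existence of a steady state depends on the sign of the principal eigenvalue of $A_1$.
Our main observation is that $A_1$ preserves affine functions, so that this sign can be computed.
This yields the function $F_\infty|v|+\bar E\cdot v$, which then serves for all kernels with $F_\infty<\infty$.

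Section~\ref{sec:operator} contains two results on positive operators.
The first is a classical consequence of Nummelin's splitting~\cite{Nummelin}.
The second is the spectral analysis of $A_p$.
There we split off a compact part, and use positivity to construct the principal eigenfunction and to exclude other peripheral singularities.
This is the Krein--Rutman scheme of~\cite{FGM}.
It is applied to nonlocal equations with drift in~\cite{CEG}, together with a Doeblin--Harris minorization of the period map, a technique that we also use.
Theorems~\ref{thm:main} and~\ref{thm:tail} are proved in Section~\ref{sec:Boltzmann}.
The principle that a tail exponent is the zero of a principal eigenvalue goes back to Kesten~\cite{Kesten}, and our treatment of the error terms is in the spirit of Goldie's implicit renewal theory~\cite{Goldie}.

\section{Two results on positive operators}\label{sec:operator}

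We write $\jb{\varphi,f}=\int\varphi\,df$, $\jb v=(1+|v|^2)^{1/2}$ and $D_R=\{|v|\leq R\}$.
Kernels act on functions to their right and on measures to their left.

\subsection{An alternative for Markov kernels}

\begin{thm}\label{thm:alt}
Let $S$ be a Markov kernel on $\R^3$ such that
\begin{equation}\label{eq:Doeblin}
S(v,\cdot)\geq\varrho(v)\,\vartheta\qquad\text{for all }v,
\end{equation}
where $\vartheta$ is a probability measure and $\varrho$ is a measurable function with a positive infimum on every ball.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item If $S$ has no invariant probability measure, then $fS^n(D_R)\to0$ for every probability measure $f$ and every $R$.
\item If there are $R,c>0$ such that $\limsup_nS^n(v,D_R)\geq c$ for all $v$, then $S$ has an invariant probability measure $f^*$, and $\|fS^n-f^*\|_{TV}\to0$ for every probability measure $f$.
\end{enumerate}
\end{thm}

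\begin{proof}
The kernel $W=S-\varrho\otimes\vartheta$ is nonnegative and $W1=1-\varrho$.
Setting $u_n=\jb{\varrho,fS^n}$, we have
\begin{equation}\label{eq:last}
fS^n=fW^n+\sum_{j=1}^nu_{n-j}\,\vartheta W^{j-1}.
\end{equation}
Testing against $\varrho$ gives the renewal equation
\[u_n=\jb{\varrho,fW^n}+\sum_{j=1}^na_ju_{n-j},\qquad a_j=\jb{\varrho,\vartheta W^{j-1}},\quad a_1>0.\]
Let $\psi$ be the decreasing limit of $W^n1$, so that $\sum_{n\geq0}W^n\varrho=1-\psi$, and let $Z=\sum_{j\geq0}\jb{1,\vartheta W^j}\geq1$.
Either $\sum a_j=1$ and $Z=\sum ja_j$, or $\sum a_j<1$ and $Z=\infty$.
In both cases the discrete renewal theorem~\cite[Chap.~XIII]{Feller} gives
\[u_n\to(1-\jb{\psi,f})/Z.\]
If $Z=\infty$, we get $fS^n(D_R)\to0$ for all $R$.
If $Z<\infty$, the probability measure $f^*=Z^{-1}\sum_{j\geq0}\vartheta W^j$ is invariant.
This proves~{\it i)}.

Under the assumption of {\it ii)}, the choice $f=\delta_v$ shows that $Z<\infty$ and $\sup\psi<1$.
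Letting $n\to\infty$ in $\psi=W^n\psi\leq(\sup\psi)W^n1$, we find $\psi=0$.
Hence $fW^n\to0$ in total variation and $u_n\to1/Z$, and we conclude by dominated convergence in~\eqref{eq:last}.
\end{proof}

\subsection{A principal eigenvalue problem on the sphere}

In this subsection $E\neq0$ is a fixed vector, and $b\geq0$ satisfies $0<\int\theta^2b\,d\sigma<\infty$.
We denote by $F$ and $G$ the constants~\eqref{eq:FG} associated with the kernel $b(\theta)/r$, so that $0<G<F$.
For $\omega\in\Sp$ we set $x=\omega\cdot E/|E|$.

For $h\in C^2(\Sp)$ and $\Re p>0$, let $h^{[p]}(v)=|v|^ph(v/|v|)$, with $h^{[p]}(0)=0$.
We define
\[A_ph(\omega)=E\cdot\nabla h^{[p]}(\omega)+J_ph(\omega),\qquad J_ph(\omega)=\int_{\Sp}b(\theta)\big[h^{[p]}((1-\alpha)\omega+\alpha\sigma)-h(\omega)\big]d\sigma,\]
where $\cos\theta=\omega\cdot\sigma$.
The azimuthal average of $\sigma-\omega$ is $(\cos\theta-1)\omega$.
Taylor's formula then shows that $A_p$ is bounded from $C^2(\Sp)$ to $C(\Sp)$, and it depends holomorphically on $p$.

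The vector $(1-\alpha)\omega+\alpha\sigma$ has length $\ell(\theta)$.
Its angle $\chi=\chi(\theta)$ with $\omega$ is given by $\ell\cos\chi=1-\alpha+\alpha\cos\theta$, and belongs to $(0,\pi)$ when $\theta\in(0,\pi)$.
Let $P_l=P_l(x)$ be the Legendre polynomials.
On functions of $x$, the first term of $A_p$ is $|E|\big((1-x^2)\partial_x+px\big)$.
The recurrence relations and the addition formula for the $P_l$ thus give
\begin{equation}\label{eq:Jacobi}
A_pP_l=|E|\,\frac{l(l+1+p)P_{l-1}+(l+1)(p-l)P_{l+1}}{2l+1}-\mu_l(p)P_l,\qquad \mu_l(p)=\int_{\Sp}b\,\big(1-\ell^pP_l(\cos\chi)\big)d\sigma.
\end{equation}
In particular $\mu_0(1)=G$ and $\mu_1(1)=F$, which leads to the key identity
\begin{equation}\label{eq:key}
A_1\phi=|E|^2-FG\qquad\text{for}\qquad\phi(\omega)=F+E\cdot\omega.
\end{equation}
For an integer $n\geq1$, let $\Gamma_n$ be the symmetric tridiagonal matrix of size $n+1$ with zero diagonal and the off-diagonal entries below, and define $E_n$ from its largest eigenvalue:
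\begin{equation}\label{eq:En}
E_n=\frac1{\lambda_{\max}(\Gamma_n)},\qquad(\Gamma_n)_{l,l+1}=\bigg(\frac{(l+1)^2(n-l)(n+l+2)}{(2l+1)(2l+3)\,\mu_l(n)\,\mu_{l+1}(n)}\bigg)^{1/2},\quad0\leq l<n.
\end{equation}
For instance $E_1^2=FG$, and $E_2^2=3\mu_0\mu_1\mu_2/(4\mu_0+8\mu_2)$ with $\mu_l=\mu_l(2)$.
Finally we introduce the set
\[I=\big\{p>0,\ \exists k\in C^2(\Sp),\ k>0\text{ and }A_pk<0\text{ on }\Sp\big\}.\]

\begin{thm}\label{thm:sphere}
Assume that $|E|^2\leq FG$.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item $I=(0,\kappa)$ for some $\kappa\in[1,\infty)$, and $\kappa=1$ if and only if $|E|^2=FG$. For an integer $n\geq1$, we have $\kappa>n$ if and only if $|E|<E_n$.
\item There are $\eta\in(0,\frac12]$ and a positive function $h_*\in C^{2,\eta}(\Sp)$ such that $A_\kappa h_*=0$.
\item If $\kappa>1$, there is a meromorphic map $p\mapsto h_p\in C^{2,\eta}(\Sp)$, defined in a neighbourhood of the line $\Re p=\kappa$, such that $A_ph_p=-1$. Its only pole on this line is $\kappa$, and this pole is simple.
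\end{enumerate}
\end{thm}

We begin with a remark on the propagation of zeros.
Let $\Theta$ be the support of $b(\theta)d\theta$ in $(0,\pi)$, which is an uncountable set.
Let $\Psi\geq0$ be continuous on $\R^3$ and $C^2$ away from $0$, and suppose that
\begin{equation}\label{eq:super}
E\cdot\nabla\Psi(v)+\frac1{|v|}\int_{\Sp}b(\theta)\big[\Psi((1-\alpha)v+\alpha|v|\sigma)-\Psi(v)\big]d\sigma\leq0\qquad\text{for all }v\neq0.
\end{equation}
If $\Psi(v)=0$ with $v\neq0$, then $\nabla\Psi(v)=0$ and the integrand is nonnegative.
So, for each $\theta\in\Theta$, the function $\Psi$ vanishes at all vectors of length $\ell|v|$ that make the angle $\chi$ with $v$.
Using this twice, we find for $\omega_0\in\Sp$ and $\theta\in\Theta$ that
\begin{equation}\label{eq:zeros}
\Psi(\omega_0)=0\quad\Longrightarrow\quad\Psi(\ell(\theta)^2\omega)=0\ \text{ for all $\omega$ in a neighbourhood of $\omega_0$ in }\Sp.
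\end{equation}

\begin{lem}\label{lem:max}
Let $p>0$ and let $h\in C^2(\Sp)$ be real.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item If $h\geq0$ and $h(\omega_0)=0$, then $A_ph(\omega_0)\geq0$. If $h\geq0$, $h\not\equiv0$ and $A_ph\leq0$, then $h>0$.
\item If $p\in I$ and $A_ph\geq\lambda h$ for some $\lambda\geq0$, then $h\leq0$.
\item Let $k_0,k_1\in C^2(\Sp)$ be positive, $p_0,p_1>0$ and $\tau\in[0,1]$. For $k=k_0^{1-\tau}k_1^\tau$ and $p=(1-\tau)p_0+\tau p_1$,
\[\frac{A_pk}k\leq(1-\tau)\frac{A_{p_0}k_0}{k_0}+\tau\frac{A_{p_1}k_1}{k_1}.\]
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of {\it i)} holds because $h^{[p]}$ has a minimum at $\omega_0$.
For the second one, \eqref{eq:zeros} with $\Psi=h^{[p]}$ shows that the closed set $\{h=0\}$ is open.

For {\it ii)}, take $k$ as in the definition of $I$, and suppose that $h/k$ has a positive maximum $c$ at $\omega_0$.
Then $A_p(ck-h)(\omega_0)<0$, which contradicts~{\it i)}.

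In {\it iii)}, the drift terms of the two sides are equal, and the integral terms are ordered by the inequality $a_0^{1-\tau}a_1^\tau\leq(1-\tau)a_0+\tau a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere} i)]
The set $I$ is open by continuity, and it is an interval by Lemma~\ref{lem:max}~{\it iii)}.
Since $|E|<F$, the function $\phi$ is positive.
For $p\in(0,1)$, concavity gives
\[A_p(\phi^p)\leq p\,\phi^{p-1}A_1\phi\leq0.\]
The first inequality is strict at $\omega$, unless $\phi^{[1]}((1-\alpha)\omega+\alpha\sigma)-\phi(\omega)$ vanishes for $b\,d\sigma$-almost every $\sigma$.
The azimuthal average of this difference is
\[-\alpha(1-\cos\theta)\Big(\frac{2(1-\alpha)F}{1+\ell(\theta)}+E\cdot\omega\Big),\]
which vanishes for at most one $\theta\in(0,\pi]$.
Hence $(0,1)\subset I$.
By~\eqref{eq:key} and Lemma~\ref{lem:max}~{\it ii)}, we have $1\in I$ if and only if $|E|^2<FG$.

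Let us show that $I$ is bounded.
Let $G_1\leq F_1$ be the contributions of $\{\theta\leq\theta_1\}$ to $G$ and $F$, with $\theta_1>0$ so small that $F_1<|E|$.
Let $h=(1+x)^p$ with $p\geq2$.
By convexity, the angles $\theta\leq\theta_1$ contribute to $J_ph$ at least $-p(1+x)^{p-1}(G_1+F_1x)\geq-pF_1h$.
The drift term equals $p|E|h$, so that
\[A_ph\geq\Big(p(|E|-F_1)-\int_{\theta>\theta_1}b\,d\sigma\Big)h.\]
By Lemma~\ref{lem:max}~{\it ii)}, large values of $p$ do not belong to $I$.

Now let $p=n$ be an integer.
By~\eqref{eq:Jacobi}, $A_n$ preserves the space of polynomials in $x$ of degree at most $n$.
Its matrix on this space is similar to the symmetric matrix $\Delta^{1/2}(|E|\Gamma_n-\mathrm{Id})\Delta^{1/2}$, where $\Delta=\mathrm{diag}(\mu_l(n))$ is positive.
Its eigenvalues are thus real, and they are all negative if and only if $|E|<E_n$.
If $n\in I$, they are negative by Lemma~\ref{lem:max}~{\it ii)}, applied to an eigenvector and to its opposite.
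Conversely, if they are negative, the polynomial $k_\lambda=(\lambda-A_n)^{-1}1$ depends continuously on $\lambda\geq0$ and is positive for large $\lambda$.
By Lemma~\ref{lem:max}~{\it i)}, its minimum can never be zero.
Hence $k_0>0$ and $A_nk_0=-1$, so that $n\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere} ii) and iii)]
If $\kappa=1$ we take $h_*=\phi$. From now on $\kappa>1$.

\smallskip
{\it Step 1. Splitting.}
Let $X$ be the complex Hilbert space with orthonormal basis $e_l=(1+l)^{-\kappa-3/2}P_l$, $l\geq0$.
It consists of the functions of $H^{\kappa+2}(\Sp)$ that depend only on $x$.
Since $\kappa+2>3$, it embeds in $C^{2,\eta}(\Sp)$ for some $\eta\in(0,\frac12]$.
In particular, for every $h\in X$, the Legendre coefficients of $A_ph$ are obtained by applying~\eqref{eq:Jacobi} term by term.

The difference $A_p-A_\kappa$ is the sum of the multiplication by $(p-\kappa)|E|x$ and of a diagonal operator whose entries are bounded by $\int b\,|\ell^p-\ell^\kappa|\,d\sigma$.
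It is therefore bounded on $X$ and holomorphic in $p$, and the domain $\cD=\{h\in X,\ A_ph\in X\}$ does not depend on $p$.

Fix $p_0=\kappa+iy$ with $y\in\R$, and write $A_{p_0}e_l=a_l^-e_{l-1}-\mu_l(p_0)e_l+a_l^+e_{l+1}$.
From~\eqref{eq:Jacobi},
\begin{align*}
a^-_{l+1}&=|E|\frac{(l+1)(l+2+p_0)}{2l+3}\Big(\frac{l+1}{l+2}\Big)^{\kappa+\frac32}=\frac{|E|}2(l+iy)+O(1/l),\\
a^+_l&=|E|\frac{(l+1)(p_0-l)}{2l+1}\Big(\frac{l+2}{l+1}\Big)^{\kappa+\frac32}=-\frac{|E|}2(l+2-iy)+O(1/l).
\end{align*}
Thus $a^-_{l+1}+\overline{a_l^+}\to-|E|$.
So there is a sequence $\epsilon_l\to0$ such that, for all finite sums $h=\sum c_le_l$,
\[\Re(A_{p_0}h,h)_X\leq\sum_l\big(|E|+\epsilon_l-\Re\mu_l(p_0)\big)|c_l|^2.\]
Since $|P_l|\leq1$ and $P_l(\cos\chi)\to0$ for $\chi\in(0,\pi)$, Fatou's lemma gives
\[\liminf_{l\to\infty}\Re\mu_l(p_0)\geq\beta:=\int_{\Sp}b\,d\sigma\in(0,+\infty].\]
Moreover $F\leq2\alpha\beta$, and $G\leq2(1-\alpha)\beta$ because $\ell\geq|1-2\alpha|$.
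Hence $|E|<\sqrt{FG}\leq\beta$.
We can therefore choose a diagonal operator $K$ of finite rank, and $c>0$, such that $W_p:=A_p-K$ satisfies
\begin{equation}\label{eq:diss}
\Re(W_{p_0}h,h)_X\leq-c\|h\|_X^2
\end{equation}
for all finite sums $h$.

Let $h=\sum c_le_l\in\cD$, with partial sums $h^N$.
Then $(W_{p_0}h,h^N)_X=(W_{p_0}h^N,h^N)_X+O(N|c_Nc_{N+1}|)$, and $\liminf N|c_Nc_{N+1}|=0$.
So~\eqref{eq:diss} holds on $\cD$, and $W_{p_0}$ is injective.
It is also onto.
Indeed, by~\eqref{eq:diss} its finite sections have inverses of norm at most $1/c$, and a weak limit of the Galerkin approximations solves the tridiagonal system.
Consequently $W_p:\cD\to X$ is bijective for $p$ near $p_0$, with a bounded inverse that is holomorphic in $p$, and
\[A_p=(\mathrm{Id}+KW_p^{-1})W_p.\]
Since $K$ has finite rank, $A_p:\cD\to X$ is bijective whenever it is injective.
By the analytic Fredholm theorem, if this happens at one point of a small disc around $p_0$, then $A_p^{-1}$ is meromorphic in this disc, and holomorphic at the points of injectivity.

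\smallskip
{\it Step 2. The point $\kappa$.}
For real $p<\kappa$, the operator $A_p$ is injective by Lemma~\ref{lem:max}~{\it ii)}.
Thus $h_p=-A_p^{-1}1$ is meromorphic near $\kappa$, and the same lemma gives $h_p\geq0$ for real $p<\kappa$.
If $h_p$ had no pole at $\kappa$, we would have $h_\kappa\geq0$ and $A_\kappa h_\kappa=-1$.
This would give $h_\kappa>0$ and $\kappa\in I$, which is false.
So there is a pole, of some order $N\geq1$.
The function $h_*=\lim_{p\uparrow\kappa}(\kappa-p)^Nh_p\in X$ is nonnegative and not zero, and $A_\kappa h_*=0$.
It is positive by Lemma~\ref{lem:max}~{\it i)}, which proves~{\it ii)}.

For $p=\kappa-\tau(\kappa-1)$ with $\tau>0$ small, let $k=h_*^{1-\tau}\phi^\tau$.
Lemma~\ref{lem:max}~{\it iii)} and~\eqref{eq:key} give $A_pk\leq-c\tau$, with $c>0$ independent of $\tau$.
Then $h_p\leq k/(c\tau)$ by Lemma~\ref{lem:max}~{\it ii)}, and so $N=1$.

\smallskip
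{\it Step 3. The rest of the line.}
It remains to prove that $A_p$ is injective for $p=\kappa+iy$ with $y\neq0$.
Suppose that $A_ph=0$ with $h\neq0$.
After multiplying $h$ by a constant, we have $|h|\leq h_*$ and $h(\omega_0)=h_*(\omega_0)$ for some $\omega_0$.
The function $\Psi=h_*^{[\kappa]}-\Re h^{[p]}$ is nonnegative, vanishes at $\omega_0$, and satisfies~\eqref{eq:super} with equality.
By~\eqref{eq:zeros},
\[0=\Psi(\ell^2\omega_0)=\ell^{2\kappa}h_*(\omega_0)\big(1-\cos(2y\log\ell)\big)\qquad\text{for all }\ell\in\ell(\Theta).\]
This is impossible, since $\ell(\Theta)$ is uncountable.
\end{proof}

\section{Application to the linear Boltzmann equation}\label{sec:Boltzmann}

We assume {\bf(H$E$)}-{\bf(H$B$)} throughout, so that $F(r)\leq C(r^{-2}+r^2)$.
The collision operator of a gas at rest is
\[\cC\varphi(g)=\int_{\Sp}B(r,\theta)\big(\varphi(g+z)-\varphi(g)\big)d\sigma,\qquad\text{and}\qquad Q^*\varphi(v)=\int_{\R^3}M(w)\,\cC[\varphi(w+\cdot)](v-w)\,dw.\]
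We have
\begin{equation}\label{eq:z}
\int_{\Sp}Bz\,d\sigma=-F(r)\hat g,\qquad\int_{\Sp}B|z|^2d\sigma=2\alpha rF(r),\qquad|g+z|=\ell r.
\end{equation}
By Taylor's formula, $Q^*\varphi$ is thus well defined and continuous when $\varphi\in C^2$ has polynomial growth together with its derivatives.
We will repeatedly use that, for all $N\geq0$ and $q\in\R$,
\begin{equation}\label{eq:Gauss}
\int_{\R^3}M(w)\jb w^N(1+r^{-2})\jb r^q\,dw\leq C\jb v^q,
\end{equation}
and that the contribution of $\{|w|\geq|v|^{1/4}\}$ to this integral decays faster than any power of $|v|$.
As a first application, \eqref{eq:z} gives
\[Q^*|v|^2=-2\int_{\R^3}M(w)F(r)\big((1-\alpha)r+\hat g\cdot w\big)dw.\]
This function is therefore bounded above, and for large $|v|$
\begin{equation}\label{eq:energy}
Q^*|v|^2\leq C-c\,|v|\inf_{r\geq|v|/2}F(r).
\end{equation}

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:wp}
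The operators $E(t)\cdot\nabla+Q^*$ generate a nonexplosive strong Markov process $(V_t)$, whose transition kernels satisfy $S_{s+T,t+T}=S_{s,t}$.
For each probability measure $f_0$, the unique solution of~\eqref{eq:main} is $f_t=f_0S_{0,t}$.
For each $R$ there is $R'$ such that
\begin{equation}\label{eq:tight}
S_{s,t}(v,D_{R'})\geq\tfrac12\qquad\text{for }v\in D_R\text{ and }0\leq t-s\leq T.
\end{equation}
\end{lem}

\begin{proof}
We use Carleman's variables $z=2\alpha\rho\n$, with $\n\in\Sp$ and $\rho=r\sin(\theta/2)$.
Then $d\sigma=4(\rho/r)\,d\n$, and $g=y-\rho\n$ with $y\perp\n$.
The jumps from $v$ therefore have the intensity $j(v,\rho,\n)\,d\rho\,d\n$, where
\begin{equation}\label{eq:Carleman}
j(v,\rho,\n)=\int_{\n^\perp}M(v+\rho\n-y)\,\frac{4\rho}r\,B\Big(r,2\arcsin\frac\rho r\Big)dy,\qquad r=\sqrt{\rho^2+|y|^2}.
\end{equation}
We construct $V$ as the solution of a stochastic differential equation driven by Poisson measures.
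By~\eqref{eq:z}, the jumps with $\rho>1$ have a locally bounded rate, so they can be added one at a time.
It suffices to represent the other jumps with locally Lipschitz coefficients.
Let $v,\tilde v\in D_R$.

Under~\eqref{as:a}, the bound $|z|\leq r\theta$ gives
\[\iint\rho\,j(v,\rho,\n)\,d\rho\,d\n\leq C_R,\qquad\iint\rho\,|j(v,\rho,\n)-j(\tilde v,\rho,\n)|\,d\rho\,d\n\leq C_R|v-\tilde v|.\]
The representation by thinning of an uncompensated Poisson measure then satisfies locally the $L^1$ Lipschitz condition of~\cite{Graham}.

Under~\eqref{as:b} we use a monotone rearrangement, as in~\cite{FG}.
Since $\theta$ is comparable to $\rho/r$ and $\gamma+1+\nu>-2$, formula~\eqref{eq:Carleman} yields
\[j\geq c_R\,\rho^{-1-\nu}\qquad\text{and}\qquad j+|\nabla_vj|\leq C_R\,\rho^{-1-\nu}\qquad\text{for }\rho\leq1.\]
For $u>0$, define $\hat\rho(v,u,\n)$ by $\int_{\hat\rho}^1j(v,\rho,\n)\,d\rho=u$.
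These bounds show that $\hat\rho$ is comparable to $(1+u)^{-1/\nu}$, and that
\[|\hat\rho(v,u,\n)-\hat\rho(\tilde v,u,\n)|\leq C_R|v-\tilde v|(1+u)^{-1/\nu}.\]
As $\nu<2$, the coefficient $2\alpha\hat\rho\n$ is locally Lipschitz in $v$ with values in $L^2(du\,d\n)$.
This is the usual condition for compensated Poisson integrals~\cite[Thm.~IV.9.1]{IW}.
The compensating drift is the convolution of $M$ with a vector field bounded by $F$, so it is smooth.

In both cases we have existence and pathwise uniqueness up to the exit time of any ball.
Since $E\cdot\nabla|v|^2+Q^*|v|^2\leq C\jb v^2$, there is no explosion and $S_{s,t}\jb\cdot^2\leq e^{C(t-s)}\jb\cdot^2$.
This gives~\eqref{eq:tight}.

Next we check that $Q^*\varphi$ vanishes at infinity when $\varphi\in C^2_c$.
By~\eqref{eq:Gauss} we may restrict to $|w|\leq|v|^{1/4}$.
As $|v+z-w|=\ell r\geq r\cos(\theta/2)$, the condition $\varphi(v+z)\neq0$ confines $\sigma$ to a cap of area $O(|v|^{-3/2})$ around $-\hat g$.
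On this cap $B\leq Cr$, so $Q^*\varphi(v)=O(|v|^{-1/2})$.

We conclude with two general results.
First, every solution of the martingale problem associated with such a stochastic differential equation is a weak solution of that equation~\cite[Thm.~2.3]{Kurtz}.
Our martingale problem is therefore well posed.
Second, consider an operator on $C_0$ of a locally compact separable space, which satisfies the positive maximum principle, has a dense subalgebra as domain, and has a well-posed martingale problem.
Then its forward equation has at most one probability solution for each initial datum~\cite[Prop.~4.9.19]{EK}.
We apply this to $\partial_t+E(t)\cdot\nabla+Q^*$ on $(\R/T\Z)\times\R^3$.
\end{proof}

\begin{lem}\label{lem:Doeblin}
For each $R$ and each open ball $U$, $S_{0,s}(v,U)$ is bounded below by a positive constant for $v\in D_R$ and $s\in[T/2,T]$.
Moreover, the kernel $S=S_{0,T}$ satisfies~\eqref{eq:Doeblin}.
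\end{lem}

\begin{proof}
We have $M(v-g)\geq ce^{-|v|^2}e^{-r^2}$.
By~\eqref{eq:Carleman} and the lower bound in {\bf(H$B$)}, the jump intensity is thus at least $c_0e^{-|v|^2}\1_\cA(z)\,dz$, for some annulus $\cA=\{\,\big||z|-a\big|<2\epsilon_0\}$ with $0<2\epsilon_0<a$.

Let $v\in D_R$, $|z_0|=a$ and $\epsilon<\epsilon_0$.
Testing the equation against a bump function gives $S_{s,t}(v,v+D_{\epsilon/4})\geq1-C(t-s)$.
Now take a bump function between the indicators of $v+z_0+D_{\epsilon/2}$ and $v+z_0+D_\epsilon$.
Its image by the generator is at least $c>0$ on $v+D_{\epsilon/4}$, and at least $-C$ everywhere.
Hence
\[S_{s,s+\tau}(v,v+z_0+D_\epsilon)\geq c\tau/2\qquad\text{for }0<\tau\leq\tau_0,\]
where $c$ and $\tau_0$ depend only on $R$ and $\epsilon$.
For $N$ large, every point of a given bounded set can be joined to the centre of $U$ by exactly $N$ steps of length $a$.
We iterate the last bound $N$ times, with $N\epsilon$ smaller than the radius of $U$ and $N\tau\leq T/2$.
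Together with~\eqref{eq:tight} on $[0,s-N\tau]$, this proves the first claim.

For the second claim, mark the jumps independently, in such a way that the marked ones have the intensity $c_0e^{-|v|^2}\1_\cA(z)\,dz$.
Let $S^0_{s,t}$ be the kernel of the process killed at the first marked jump.
It is not zero, because the marked jumps have a bounded rate.
Decomposing according to the last marked jump before time $T$, we get
\[S_{0,T}(v,\cdot)\geq c_0e^{-\epsilon_0^2}\int_{T/2}^TS_{0,s}(v,D_{\epsilon_0})\int_{||y|-a|<\epsilon_0}S^0_{s,T}(y,\cdot)\,dy\,ds.\]
The first claim then gives~\eqref{eq:Doeblin}.
\end{proof}

We now remove the oscillating part of the field.
The function $u(t)=\int_0^t(E-\bar E)$ is $T$-periodic and vanishes at $0$.
The process $V_t-u(t)$ has the same period map $S$, and its generator is
\[\cL_t\varphi(v)=\bar E\cdot\nabla\varphi(v)+\int_{\R^3}M(w+u(t))\,\cC[\varphi(w+\cdot)](v-w)\,dw.\]
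The estimates~\eqref{eq:Gauss}, \eqref{eq:energy} and~\eqref{eq:tight} remain valid, uniformly in $t$.
The statements of Theorems~\ref{thm:main} and~\ref{thm:tail} are not affected by this bounded shift.
\emph{From now on we work in this frame, with the same notation $f_t$ and $S_{s,t}$, and we write $E$ for $\bar E$.}

We will use Dynkin's inequality in the following form, which follows from It\^o's formula, localization and Fatou's lemma.
If $\varphi\geq0$ is $C^2$ with derivatives of polynomial growth, and if $\cL_t\varphi\leq-\psi$ for all $t$ with $\psi$ bounded below, then
\begin{equation}\label{eq:Dynkin}
\int_0^tS_{0,s}\psi(v)\,ds\leq\varphi(v).
\end{equation}
For $q\geq0$ we set
\[\|\varphi\|_q=\max_{0\leq i\leq2}\ \sup_{v\in\R^3}\ \jb v^{i-q}|\nabla^i\varphi(v)|.\]
In the next three lemmas we assume {\bf(H$\infty$)} with $F_\infty<\infty$, so that $F(r)\leq C(1+r^{-2})$.

\begin{lem}\label{lem:bound}
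For $q\geq0$ and $\varphi\in C^2(\R^3)$,
\[|\cC\varphi(g)|\leq C_qF(r)\jb r^{q-1}\|\varphi\|_q\qquad\text{and}\qquad|\cL_t\varphi(v)|\leq C_q\jb v^{q-1}\|\varphi\|_q.\]
\end{lem}

\begin{proof}
For $r\leq1$, the first bound follows from Taylor's formula and~\eqref{eq:z}.
The same argument handles the angles $\theta\leq1/2$ when $r>1$, since $|z|\leq r/2$ for these angles.
The other angles have a total rate at most $CF(r)/r$, and $|g+z|\leq r$.
The second bound follows from the first one, from $\|\varphi(w+\cdot)\|_q\leq C\jb w^{q+2}\|\varphi\|_q$, and from~\eqref{eq:Gauss}.
\end{proof}

The next lemma is the counterpart of~\eqref{eq:key} for a general kernel.

\begin{lem}\label{lem:Phi}
Let $\Phi(v)=F_\infty\jb v+E\cdot v$. Then $\cL_t\Phi$ is bounded, and $\cL_t\Phi(v)\to|E|^2-E_c^2$ as $|v|\to\infty$, uniformly in $t$.
\end{lem}

\begin{proof}
Boundedness follows from Lemma~\ref{lem:bound}.
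The mean value theorem gives $\|\Phi(w+\cdot)-\Phi\|_0\leq C\jb w^3$.
By Lemma~\ref{lem:bound} and~\eqref{eq:Gauss}, we thus have
\[\cL_t\Phi(v)=F_\infty\frac{E\cdot v}{\jb v}+|E|^2+\int_{|w|\leq|v|^{1/4}}M(w+u(t))\,\cC\Phi(v-w)\,dw+O(\jb v^{-1}).\]
The function $s\mapsto1-s/\jb s$ is decreasing on $(0,\infty)$, with integral $1$. Hence
\[0\leq r(1-\ell)-\big(\jb r-\jb{\ell r}\big)=\int_{\ell r}^r\Big(1-\frac s{\jb s}\Big)ds\leq1-\ell.\]
Together with~\eqref{eq:z}, this gives
\[\cC\Phi(g)=-F_\infty G(r)-F(r)\,E\cdot\hat g+O(1/r)\qquad\text{as }r\to\infty.\]
Since $\hat g-v/\jb v\to0$ uniformly for $|w|\leq|v|^{1/4}$, the two terms that depend on the direction of $v$ cancel in the limit.
What remains is $|E|^2-F_\infty G_\infty$.
\end{proof}

Fix $\zeta\in C^\infty_c(\R^3)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $D_1$, and set $\varphi_N=\varphi\,\zeta(\cdot/N)$ for $N\geq1$.
Then $\|\varphi_N\|_q\leq C\|\varphi\|_q$.
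When $\|\varphi\|_q<\infty$, Lemma~\ref{lem:bound} and dominated convergence in $w$ give
\begin{equation}\label{eq:trunc}
|\cL_t\varphi_N|\leq C\jb v^{q-1}\qquad\text{and}\qquad\cL_t\varphi_N\to\cL_t\varphi\ \text{ pointwise}.
\end{equation}

\begin{lem}\label{lem:obstruction}
Let $q\geq1$, let $(f_t)$ be a $T$-periodic solution with $\int_0^T\!\int\jb v^{q-1}df_t\,dt<\infty$, and let $\|\varphi\|_q<\infty$.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item $\int_0^T\jb{\cL_t\varphi,f_t}\,dt=0$.
\item If $\varphi$ is real and $\cL_t\varphi>0$ outside a fixed ball for all $t$, then $\varphi$ is bounded above.
\end{enumerate}
\end{lem}

\begin{proof}
The identity {\it i)} holds for $\varphi_N$ by periodicity, and we pass to the limit with~\eqref{eq:trunc}.

For {\it ii)}, let $L>0$ be larger than the supremum of $\varphi$ on the ball.
Let $H\in C^2(\R)$ be convex, with $H=0$ on $(-\infty,L]$ and $0<H'\leq1$ on $(L,\infty)$.
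Then $H(\varphi_N)\in C^2_c$, and $\cL_tH(\varphi_N)\geq H'(\varphi_N)\cL_t\varphi_N$ by convexity.
Integrating over a period and letting $N\to\infty$, we get
\[\int_0^T\jb{H'(\varphi)\cL_t\varphi,f_t}\,dt\leq0.\]
The function $H'(\varphi)\cL_t\varphi$ is nonnegative, and positive on the open set $\{\varphi>L\}$.
By Lemma~\ref{lem:Doeblin}, $f_t$ has full support for $t\in[T/2,T]$.
So this set is empty.
\end{proof}

The last lemma compares $\cL_t$ with the operators $A_p$ of Section~\ref{sec:operator}.
We set $\varphi_{p,h}=(1-\zeta)h^{[p]}$.

\begin{lem}\label{lem:expansion}
Assume {\bf(H$B+$)}, and let $\eta\in(0,\frac12]$ and $\varepsilon=\min(\eta,\delta)$.
For $\Re p>\frac12$ and $h\in C^{2,\eta}(\Sp)$, we have
\[\cL_t\varphi_{p,h}(v)=\1_{|v|>1}\,|v|^{p-1}A_ph(v/|v|)+\cR_{p,h}(t,v),\qquad|\cR_{p,h}(t,v)|\leq C\jb v^{\Re p-1-\varepsilon}\|h\|_{C^{2,\eta}},\]
locally uniformly in $p$. The remainder is linear in $h$ and holomorphic in $p$.
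\end{lem}

\begin{proof}
The last sentence is clear, and by Lemma~\ref{lem:bound} only large values of $|v|$ need to be considered.
Let $q=\Re p$, $\varphi=\varphi_{p,h}$ and $\|h\|_{C^{2,\eta}}=1$.
We have $\|\varphi\|_q\leq C$.
On the ball with centre $g$ and radius $\jb g/2$, the $\eta$-H\"older seminorm of $\nabla^2\varphi$ is at most $C\jb g^{q-2-\eta}$.
Treating the cases $|w|\leq\jb g/2$ and $|w|>\jb g/2$ separately, we deduce that
\[\|\varphi(w+\cdot)-\varphi\|_{q-\eta}\leq C\jb w^N\]
for some $N$.
By Lemma~\ref{lem:bound} and~\eqref{eq:Gauss}, we may thus replace $\cC[\varphi(w+\cdot)]$ by $\cC\varphi$, and restrict to $|w|\leq|v|^{1/4}$, with an error $O(|v|^{q-1-\eta})$.

Replacing $B$ by $b/r$ in $\cC\varphi(g)$ produces an error $O(r^{q-1-\delta})$.
This follows from the first bound of Lemma~\ref{lem:bound}, whose proof applies to the positive and negative parts of $B-b/r$.
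Replacing next $\varphi$ by $h^{[p]}$ only affects the collisions for which $\ell r$ is bounded.
Their angles are bounded away from $0$, so the error is $O(1/r)$, which is admissible because $q>\varepsilon$.
We are left with $r^{p-1}J_ph(\hat g)$.

Finally, $J_p$ commutes with rotations and is bounded from $C^2$ to $C$, so $J_ph$ is $\eta$-H\"older continuous.
Hence $r^{p-1}J_ph(\hat g)=|v|^{p-1}J_ph(v/|v|)+O(\jb w|v|^{q-1-\eta})$, and it remains to integrate in $w$.
The drift terms of the two sides coincide for large $|v|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume first that $|E|<E_c$.
If $F_\infty=\infty$, we take $\varphi=|v|^2$ and use~\eqref{eq:energy}.
If $F_\infty<\infty$, we take $\varphi=\Phi$, which is nonnegative because $|E|<E_c\leq F_\infty$, and we use Lemma~\ref{lem:Phi}.
In both cases there are $c,C,R>0$ such that
\[\cL_t\varphi\leq-c+C\1_{D_R}.\]
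By~\eqref{eq:Dynkin}, $\limsup_{t\to\infty}S_{0,t}(v,D_R)\geq c/C$ for all $v$.
By~\eqref{eq:tight}, it follows that $\limsup_nS^n(v,D_{R'})\geq c/(2C)$.
Lemma~\ref{lem:Doeblin} and Theorem~\ref{thm:alt}~{\it ii)} then provide an invariant probability measure $f_0^*$ of $S$, which attracts all probability measures.
The solution $f^*_t=f_0^*S_{0,t}$ is $T$-periodic.
Since Markov kernels contract the total variation norm, $\|f_t-f^*_t\|_{TV}\to0$ for every solution.
In particular $f^*$ is the only $T$-periodic solution.
When the field is constant, its time translates are also $T$-periodic solutions, so it is stationary.

When the collision frequency is locally bounded, the process moves by translation between isolated jumps, and these jumps have densities by~\eqref{eq:Carleman}.
The singular part of $f_0^*S_{0,t}$ therefore comes only from the singular part of $f_0^*$, through trajectories without jumps.
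From every starting point, the probability of no jump during $[0,T]$ is less than one.
Since $f_0^*S=f_0^*$, the singular part vanishes.
This proves~{\it i)}.

\medskip

Assume now that $|E|>E_c$, so that $F_\infty<\infty$.
The function $\Phi$ is unbounded above, and $\cL_t\Phi>0$ outside a ball by Lemma~\ref{lem:Phi}.
By Lemma~\ref{lem:obstruction}~{\it ii)} with $q=1$, there is no $T$-periodic solution.

The rest of the proof only uses this nonexistence and the finiteness of $F_\infty$.
The kernel $S$ has no invariant probability measure, so Theorem~\ref{thm:alt}~{\it i)} gives $f_{nT}(D_{R'})\to0$ for all $R'$.
By~\eqref{eq:tight}, we have $f_t(D_R)\leq2f_{nT}(D_{R'})$ for $(n-1)T\leq t\leq nT$.
This proves~\eqref{eq:runaway}.

Suppose that $f_0$ has a finite first moment.
Using~\eqref{eq:trunc} with $q=1$, first for $\jb v$ and then for $\Phi$, we see that this moment stays finite and that
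\[\jb{\Phi,f_t}=\jb{\Phi,f_0}+\int_0^t\jb{\cL_s\Phi,f_s}\,ds.\]
By~\eqref{eq:runaway} and Lemma~\ref{lem:Phi}, the integrand tends to $|E|^2-E_c^2$, and~\eqref{eq:law} follows.

If $E_c=0$, then $F_\infty=0$, and~\eqref{eq:law} reads $\jb{E\cdot v,f_t}=|E|^2t+o(t)$.
Suppose in addition that $f_0$ has a finite second moment.
As $\cL_t|v|^2\leq2E\cdot v+C$, we have
\[\jb{|v|^2,f_t}\leq C(1+t)+2\int_0^t\jb{E\cdot v,f_s}\,ds=|E|^2t^2+o(t^2).\]
Expanding the square, we get $\jb{|v-tE|^2,f_t}=o(t^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:tail}}

Under {\bf(H$B+$)}, the limits $F_\infty$ and $G_\infty$ are the constants $F$ and $G$ of Section~\ref{sec:operator}.
We assume that $|E|\leq E_c$.
We take $\kappa$, $\eta$ and $h_*$ from Theorem~\ref{thm:sphere}, and $\varepsilon$ from Lemma~\ref{lem:expansion}.
For each $q\in(\frac12,\kappa)$ there is $k>0$ with $A_qk<0$, and by density we can choose $k$ smooth.
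By Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:Lyap}
\cL_t\varphi_{q,k}\leq-c\,|v|^{q-1}\qquad\text{for large }|v|.
\end{equation}

\smallskip
{\it Step 1. The moment of order $\kappa-1$.}
Choose $q\in(\frac12,\kappa)$ with $q>\kappa-\varepsilon$, and set $\varphi=\varphi_{\kappa,h_*}-\varphi_{q,k}$.
This function is unbounded above, and $\|\varphi\|_\kappa<\infty$.
Since $A_\kappa h_*=0$, we have
\[\cL_t\varphi\geq c\,|v|^{q-1}-C|v|^{\kappa-1-\varepsilon}>0\qquad\text{for large }|v|.\]
By Lemma~\ref{lem:obstruction}~{\it ii)}, every $T$-periodic solution satisfies $\int_0^T\!\int\jb v^{\kappa-1}df_t\,dt=\infty$.

If $|E|=E_c$, then $\kappa=1$, and so there is no $T$-periodic solution.
The end of the proof of Theorem~\ref{thm:main} then gives~{\it i)}.
From now on $|E|<E_c$, so that $\kappa>1$, and we set $\bar f=\frac1T\int_0^Tf^*_t\,dt$.

\smallskip
{\it Step 2. The lower moments.}
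For $q\in(1,\kappa)$, \eqref{eq:Lyap} gives $\cL_t\varphi_{q,k}\leq C-c\jb v^{q-1}$ on $\R^3$.
By~\eqref{eq:Dynkin}, the time averages of $S_{0,s}\jb\cdot^{q-1}(0)$ over $[0,t]$ stay bounded as $t\to\infty$.
Applying Theorem~\ref{thm:main}~{\it i)} to the bounded functions $\min(\jb v^{q-1},N)$ and letting $N\to\infty$, we get $\int\jb v^{q-1}d\bar f<\infty$.
Together with Step~1, this shows that $\kappa$ is the abscissa of convergence of the Mellin transform
\[\mathfrak m(p)=\int_{|v|>1}|v|^{p-1}\,d\bar f.\]

\smallskip
{\it Step 3. The tail.}
Let $h_p$ be as in Theorem~\ref{thm:sphere}~{\it iii)}.
At the points where it is defined and $1<\Re p<\kappa$, we apply Lemma~\ref{lem:obstruction}~{\it i)} to $\varphi_{p,h_p}$.
Since $A_ph_p=-1$, Lemma~\ref{lem:expansion} gives
\[\mathfrak m(p)=\frac1T\int_0^T\jb{\cR_{p,h_p}(t,\cdot),f_t^*}\,dt.\]
By Step~2, the map $h\mapsto\int_0^T\jb{\cR_{p,h}(t,\cdot),f_t^*}\,dt$ is a bounded linear form on $C^{2,\eta}(\Sp)$, holomorphic in $p$ in the larger strip $1<\Re p<\kappa+\varepsilon$.
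Hence $\mathfrak m$ extends meromorphically to a neighbourhood of the line $\Re p=\kappa$.
Its only possible singularity on this line is a simple pole at $\kappa$.
By Landau's theorem, the abscissa of convergence of the Mellin transform of a positive measure is a singular point~\cite[Chap.~II]{Widder}.
So there is $c_1>0$ such that $\mathfrak m(p)-c_1/(\kappa-p)$ extends continuously to the half-plane $\Re p\leq\kappa$.

We now use the Wiener--Ikehara theorem~\cite[Chap.~V]{Widder}.
It states that if $Y$ is nondecreasing, if $\int_1^\infty R^{-s}dY(R)$ converges for $\Re s>1$, and if its difference with $c_1/(s-1)$ extends continuously to $\Re s\geq1$, then $Y(R)\sim c_1R$.
We apply it with $s=\kappa+1-p$ and $Y(R)=\int_{1<|v|\leq R}|v|^\kappa d\bar f$.
An integration by parts then gives
\[\bar f(\{|v|>R\})=\int_{(R,\infty)}\rho^{-\kappa}\,dY(\rho)\sim\frac{c_1}{\kappa-1}R^{1-\kappa}.\]
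In particular the moment of order $n-1$ of $\bar f$ is finite if and only if $\kappa>n$.
By Theorem~\ref{thm:sphere}~{\it i)}, this is equivalent to $|E|<E_n$. \qed

\end{document}
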